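\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\mathsf N}
\newcommand{\T}{\mathsf T}

\title{Hardness of Recovering Simultaneously Sparse and Low-Rank Matrices from Noise-Free Gaussian Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p_1\times p_2$ matrix of rank $r$ with $k$ nonzero rows can be recovered in polynomial time from about $r(k+p_2)$ nested measurements. We show that unstructured Gaussian measurements do not allow this, even if they are noise-free and recorded to polynomially many bits. Assume the bipartite planted clique conjecture, and let the rank exceed the number of bits by a polylogarithmic factor. Then every polynomial-time estimator needs $\min\{k,\sqrt{p_1}\}\sqrt{p_2}$ measurements, up to an arbitrarily small power of the dimension, to reach constant relative error. A simple iterative estimator shows that the resulting sample complexity is tight when $k\le\sqrt{p_1}$ or the rank is subpolynomial. The same argument gives the thresholds $k^2$ for doubly sparse matrices and $p^{d/2}$ for low-rank tensors of order $d$. For matrices with sparse factors we obtain a tight bound from the ordinary planted clique conjecture. As a by-product, the conjectured threshold for tensor PCA follows from the bipartite conjecture, with no assumption on hypergraphs.
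\end{abstract}

\section{Introduction}

We ask how many measurements
\begin{equation}\label{eq:meas}
y=\A(X^\star)+\sigma z
\end{equation}
an efficient algorithm needs when the matrix $X^\star$ has both low rank and few nonzero rows. Either structure alone can be recovered by convex programming from a number of Gaussian measurements close to its degrees of freedom. For the two together, combinations of the usual norms do no better than the best single norm \cite{Oymak}. Bahmani and Romberg \cite{BR} avoided this obstacle by giving $\A$ a nested form, so that the two structures can be decoded in turn. It remained open whether some other algorithm could do as well with an unstructured operator.

We give a negative answer under a planted clique assumption. The difficulty is that the question is usually asked for $\sigma=0$, while reductions from planted clique naturally produce instances in which the noise dominates the signal. Hardness at a low signal-to-noise ratio says little about compressive sensing, because an algorithm might rely on the near-exact consistency of its equations. Our main idea is to let the target supply its own noise. We use a sum of sparse rank-one matrices whose sizes decay slowly and geometrically. Each term is hidden by the terms after it, so external noise is needed only at the scale of the last term, which is exponentially small.

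\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. The Frobenius norm of an array is $\|\cdot\|_F$. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. Arrays are identified with vectors when convenient. An array is \emph{standard Gaussian} if its entries are iid $\N(0,1)$. The relation $f\lesssim g$ hides an absolute constant. Distances between distributions are in total variation. Rounding to $b$ binary places is denoted by $[t]_b=2^{-b}\lfloor 2^bt\rfloor$ and acts entrywise. The \emph{advantage} of a test is its acceptance probability under the planted hypothesis minus that under the null.

\subsection{Problem setup}

Let $\X_{k,r}$ be the set of $p_1\times p_2$ matrices with at most $k$ nonzero rows and rank at most $r$, where $k\le p_1$ and $r\le k\wedge p_2$. Put $p=p_1\vee p_2$. The operator in \eqref{eq:meas} is $\A(X)=(\langle A_t,X\rangle)_{t=1}^n$, where $A_1,\dots,A_n$ and $z$ are independent and standard Gaussian. The estimator knows $\A$.

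We say that an estimator \emph{recovers} a set of arrays if, for every $X^\star$ in the set with $\frac12\le\|X^\star\|_F\le2$, its output satisfies
\[
\|\widehat X-X^\star\|_F\le\tfrac12\|X^\star\|_F
\]
with probability at least $\frac12$. The probability includes the draw of $\A$, so this is much weaker than a uniform guarantee. For an integer $b\ge1$ we consider three observation models.
\begin{itemize}
\item[(a)] \emph{Noise-free, finite precision:} $y=[\A(X^\star)]_b$.
\item[(b)] \emph{Small noise:} $y=\A(X^\star)+\sigma z$ for some known $\sigma\ge2^{-b}$.
\item[(c)] \emph{Exact measurements, numerically low rank:} $y=\A(X^\star)$, where the target has at most $k$ nonzero rows and lies within Frobenius distance $2^{-b}$ of $\X_{k,r}$.
\end{itemize}

All parameters are sequences indexed by a growing dimension, and algorithms are told their values. Algorithms are randomized and may read as many digits of a real input as their running time permits. As is customary \cite{MW,BB}, we describe reductions with ideal Gaussian variables. An implementation carries polynomially many digits.

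In the bipartite planted clique problem $\mathsf{BPC}(M,N,k_0,\kappa)$ we observe an $M\times N$ binary matrix. Under the null its entries are independent fair bits. Under the planted hypothesis a uniformly random $k_0\times\kappa$ submatrix is then set to one.

\begin{conj}[{bipartite planted clique \cite[Section 2]{BB}}]\label{conj:bpc}
Let $M,N\to\infty$ be polynomially related, with $k_0=o(\sqrt M)$ and $\kappa=o(\sqrt N)$. Then no polynomial-time test for $\mathsf{BPC}(M,N,k_0,\kappa)$ has advantage tending to one.
\end{conj}

We use this conjecture with $N$ much larger than $M$. It follows from the hypergraph conjecture of \cite{BB}, but we do not know that it follows from the ordinary planted clique conjecture.

\subsection{Contributions}

Define
\[
n_\star=r(k+p_2)+\sqrt{p_2}\,\bigl(k\wedge r\sqrt{p_1}\bigr).
\]

\begin{itemize}
\item \textbf{Computational upper bound:}
\begin{quote}\itshape
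A polynomial-time estimator recovers $\X_{k,r}$ from $O(n_\star\log p)$ Gaussian measurements, with no condition on the singular values or the row norms of the target.
\end{quote}

\item \textbf{Computational lower bound:} This is our main result.
\begin{quote}\itshape
Under Conjecture \ref{conj:bpc}, if $r\ge b\,\mathrm{polylog}(p)$, then no polynomial-time estimator recovers $\X_{k,r}$ from $p^{-\varepsilon}\sqrt{p_2}\,(k\wedge\sqrt{p_1})$ measurements in any of the models (a)--(c). The precision $b$ may be a small power of $p$.
\end{quote}
\end{itemize}

For example, let $p_2=k$ and $p_1=k^2$, with $b\,\mathrm{polylog}(p)\le r\le k^{o(1)}$. Up to arbitrarily small powers of $k$, the nested scheme uses $k$ measurements and combinations of norms need $k^2$ Gaussian measurements. The best polynomial-time estimator needs $k^{3/2}$ Gaussian measurements. Designing the operator, as in \cite{BR}, therefore gives a polynomial saving that no efficient decoder can reproduce.

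\subsection{Related work}

Oymak et al.\ \cite{Oymak} showed that combinations of the nuclear norm and the $\ell_{1,2}$-norm need order $kp_2\wedge r(p_1+p_2)$ measurements. Sparse power factorization is nearly optimal when the factors have a few dominant entries \cite{LWB,GKS}. For matrices with $k$ nonzero rows and columns, Foucart et al.\ \cite{FGJR} asked whether efficient recovery from $rk^\gamma\log p$ unstructured measurements is possible with some $\gamma<2$.

Reductions from planted clique are known for sparse PCA \cite{BeR} and submatrix detection \cite{MW,BBH}. The closest work treats mixtures of sparse regressions \cite{BB} and sparse phase retrieval \cite{LBP} with Gaussian covariates, at a low signal-to-noise ratio. Lower bounds against low-degree polynomials are known for noise-free sparse phase retrieval \cite{AV} and for tensor regression \cite{LZ2}. Bounds of that kind can be misleading at high precision, where lattice methods sometimes do better \cite{SZB}. We know of no earlier reduction that reaches superpolynomially small noise for the problems considered here.

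Hardness of tensor PCA has been derived from hypergraph planted clique \cite{ZX,BB} and from noisy $k$-XOR \cite{BH}. Luo and Zhang \cite{LZ1} asked whether such results can be based on cliques in graphs. Corollary \ref{cor:tpca} does this for unbalanced bipartite graphs.

Several of our tools are borrowed. Turning bits into Gaussians and cloning them come from \cite{MW,BBH}. Restoring white noise after a linear map by adding complementary noise is a device of \cite{BB}. Hybrid arguments are standard in cryptography \cite{GM}. Geometrically decaying components appear in superposition codes \cite{JB}, where they serve to make decoding easy. Screening rows by their norms goes back to \cite{JL}.

\section{Main Results}

\subsection{Iterated two-step estimator}

Let $\mathcal H_k$ keep the $k$ rows of largest norm and set the others to zero. Let $\mathcal S_r$ return a best rank-$r$ approximation. Each map is the identity if its index exceeds the relevant dimension. Put
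\[
\mathcal D=\mathcal S_{2r}\circ\mathcal H_{2k}\quad\text{if }k\le r\sqrt{p_1},\qquad
\mathcal D=\mathcal H_{2k}\circ\mathcal S_{2r}\quad\text{otherwise.}
\]
Split the data into $J$ batches $(\A_j,y_j)$ of size $m$ and set $X_0=0$. For $j=1,\dots,J$ perform the following steps.
\begin{enumerate}
\item Estimate the residual: $\ \widehat R_j=\mathcal D\bigl(\frac1m\A_j^*(y_j-\A_j(X_{j-1}))\bigr)$.
\item Update: $\ X_j=\mathcal S_r\bigl(\mathcal H_k(X_{j-1}+\widehat R_j)\bigr)$.
\end{enumerate}

\subsection{Accuracy of the estimator}

\begin{thm}[computational upper bound]\label{thm:upper}
There is an absolute constant $C$ with the following property. If $m\ge Cn_\star\log p$, $J\le p$ and $\sigma\ge0$, then for each $X^\star\in\X_{k,r}$, with probability at least $1-C/p$,
\[
\|X_J-X^\star\|_F\le2^{-J}\|X^\star\|_F+C\sigma\sqrt{\frac{n_\star\log p}{m}}.
\]
\end{thm}

The theorem also covers model (a) when $b\ge2\log_2n$. Indeed, adding $\N(0,2^{-b})$ noise to the rounded data gives a distribution within $\sqrt n\,2^{-b/2}$ of \eqref{eq:meas} with $\sigma=2^{-b/2}$.

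\subsection{The computational lower bound}

\begin{thm}[computational lower bound]\label{thm:lower}
Assume Conjecture \ref{conj:bpc}. For every $\varepsilon\in(0,1)$ there is a constant $C$ such that the following holds. Let $p\to\infty$ with $k\wedge p_2\ge p^\varepsilon$, and suppose that
\[
1\le b\le p^{\varepsilon/16},\qquad r\ge b\log^Cp,\qquad n\le p^{-\varepsilon}\sqrt{p_2}\,(k\wedge\sqrt{p_1}).
\]
Then, in each of the models (a), (b) and (c), no polynomial-time estimator recovers $\X_{k,r}$ from $n$ Gaussian measurements.
\end{thm}

The set $\X_{k,r}$ contains linear subspaces of dimensions $rk$ and $rp_2$, so order $r(k+p_2)$ measurements are necessary for any estimator. Within the range of Theorem \ref{thm:lower}, the two theorems therefore identify $n_\star$ as the polynomial-time sample complexity, up to a factor $p^{\varepsilon+o(1)}$, whenever $k\le\sqrt{p_1}$ or $r=p^{o(1)}$.

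\paragraph{Outline of the proof:}
The proof, given in the appendix, has three parts. First, summing products of entries over the long side of the bipartite graph yields noisy tensor powers of the indicator of the planted rows. Second, we use two such tensors to generate the columns of a design matrix one at a time. The result is a regression problem with a standard Gaussian design, a sparse rank-one target $U$, and signal-to-noise ratio about $\theta=1/\mathrm{polylog}(p)$. Third, we take $L$ independent copies of $U$ and form
\[
X^\star=\sum_{j=1}^L\sqrt\theta\,(1-\theta)^{(j-1)/2}\,U_j .
\]
The last term together with noise of variance $(1-\theta)^L$ is indistinguishable from noise of variance $(1-\theta)^{L-1}$. That noise hides the preceding term, and so on, until all of $y$ looks independent of $\A$.

\paragraph{What is not covered:}
Theorem \ref{thm:lower} does not treat constant rank, so it does not settle noise-free sparse phase retrieval. It allows exact low rank in model (a) and exact measurements in model (c), but not both at once. When $k>\sqrt{p_1}$ and $r$ is a power of $p$, our bounds can differ by a factor of up to $r$.

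\section{Applications and Extensions}

\subsection{Doubly sparse matrices}

\begin{cor}\label{cor:double}
Assume Conjecture \ref{conj:bpc}, and let $p^\varepsilon\le k\le\sqrt p$ for a fixed $\varepsilon>0$. Consider the $p\times p$ matrices with at most $k$ nonzero rows, at most $k$ nonzero columns, and rank at most $b\log^{12}p$. In models (a) and (b), no polynomial-time estimator recovers this set from $n\le k^2/(b^4\log^{55}p)$ measurements.
\end{cor}

Plain $\ell_1$-minimization succeeds with $O(k^2\log p)$ measurements \cite{CT}. At polylogarithmic precision, the low rank therefore saves at most a polylogarithmic factor. Placing the target and its transpose in off-diagonal blocks extends the corollary, up to constants, to symmetric matrices. This rules out every exponent $\gamma<2$ in the question of \cite{FGJR} for Gaussian measurements.

\subsection{Low-rank tensors}

\begin{cor}\label{cor:tensor}
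Assume Conjecture \ref{conj:bpc}, fix $d\ge3$, and let $b\le\sqrt p$. There is a constant $C=C(d)$ such that, in models (a) and (b), no polynomial-time estimator recovers the tensors in $(\R^p)^{\otimes d}$ of CP rank at most $b\log^Cp$ from $n\le p^{d/2}/(b\log p)^C$ measurements.
\end{cor}

These tensors have only $O(pb\log^Cp)$ degrees of freedom. For even $d$, the exponent $d/2$ is attained by the square unfolding of \cite{MHWG}. The first part of our reduction also gives the following statement on its own.

\begin{cor}\label{cor:tpca}
Assume Conjecture \ref{conj:bpc} and fix $d\ge3$. Let $v$ be uniform on the unit sphere of $\R^p$ and let $W$ be a standard Gaussian tensor. If $0\le\lambda\le p^{d/4}/\log^{3d+2}p$, then no polynomial-time test distinguishes $\lambda v^{\otimes d}+W$ from $W$ with advantage tending to one.
\end{cor}

\subsection{Sparse factors and ordinary planted clique}

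Another common model \cite{ROV,KSJ} lets each factor have its own support:
\[
\mathbb F_{k,r}=\Bigl\{\sum_{j=1}^ru_jv_j^\T\ :\ u_j,v_j\in\R^p\text{ are $k$-sparse}\Bigr\}.
\]
This set has $O(rk)$ degrees of freedom, while $\ell_1$-minimization uses $O(rk^2\log p)$ measurements. Here a weak form of the ordinary conjecture shows that the larger number is essentially necessary.

\begin{thm}\label{thm:factors}
Assume that, for some $\alpha\in(0,\frac12)$, no polynomial-time test detects a planted clique of size $\lfloor N^\alpha\rfloor$ in $G(N,\frac12)$ with advantage tending to one along any sequence $N\to\infty$. Fix $\rho\ge2$ and $\varepsilon\in(0,1)$. There is a constant $C$ such that the following holds. If $k\to\infty$ and
\[
k^2\le r\le k^\rho,\qquad k^C\le p\le k^{O(1)},\qquad b\le k^{\varepsilon/8},
\]
then, in models (a) and (b), no polynomial-time estimator recovers $\mathbb F_{k,r}$ from $n\le rk^{2-\varepsilon}$ measurements.
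\end{thm}

\appendix
\section{Auxiliary tools}

We use Pinsker's inequality and its consequence
\begin{equation}\label{eq:shift}
d_{\mathsf{TV}}\bigl(\N(u,\Sigma),\N(v,\Sigma)\bigr)\le\tfrac12\|\Sigma^{-1/2}(u-v)\|.
\end{equation}

\begin{lem}[{\cite[Theorem II.13]{DS}}]\label{lem:ds}
Let $a\ge c$. With probability at least $1-2e^{-t^2/2}$, all singular values of a standard Gaussian $a\times c$ matrix lie within $\sqrt c+t$ of $\sqrt a$.
\end{lem}

\begin{lem}[\cite{DF}]\label{lem:df}
Draw $s$ balls from an urn of $N$ balls in two colors. The laws of the color sequence with and without replacement are within $4s/N$ of each other.
\end{lem}

\begin{lem}[Gaussianization and cloning, after \cite{MW,BBH}]\label{lem:gauss}
Let $0<\nu\sqrt q\le\frac18$. There is an efficient map from a binary matrix to $q$ real matrices of the same size with the following properties. A matrix of fair bits is sent to $q$ independent standard Gaussian matrices. If the submatrix with indicator $xs^\T$ is set to one, the output is within $\|xs^\T\|_F^2\,e^{-1/(32q\nu^2)}$ of $q$ independent copies of $\nu xs^\T+W$, with $W$ standard Gaussian.
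\end{lem}

\begin{proof}
Put $\beta=\nu\sqrt q$, and let $\phi_\beta$ be the density of $\N(\beta,1)$. The event $\{\phi_\beta/\phi_0\le\frac32\}$ has $\phi_\beta$-probability at least $1-e^{-1/(32\beta^2)}\ge\frac34$. Let $f_1$ be $\phi_\beta$ conditioned on this event. Then $f_1\le2\phi_0$, so $f_0=2\phi_0-f_1$ is a density. Replace each bit $i$ by a draw from $f_i$, using rejection sampling. Append $q-1$ independent $\N(0,1)$ variables to each draw, and apply an orthogonal matrix whose first column has all entries $q^{-1/2}$.
\end{proof}

\section{Proofs}

\subsection{Proof of the upper bound}

\begin{lem}[Denoising]\label{lem:denoise}
Fix $R\in\X_{k,r}$ and let $W$ be standard Gaussian. With probability $1-O(p^{-2})$, for every multiple $S$ of $R$ the matrix $Y=S+W$ obeys
\begin{align*}
\|\mathcal S_r\mathcal H_k(Y)-S\|_F^2&\lesssim\bigl(r(k+p_2)+k\sqrt{p_2}\bigr)\log p,\\
\|\mathcal H_k\mathcal S_r(Y)-S\|_F^2&\lesssim\bigl(r(k+p_2)+r\sqrt{p_1p_2}\bigr)\log p.
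\end{align*}
\end{lem}

\begin{proof}
Subscripts denote restriction to rows. Let the columns of $V$ be an orthonormal basis of the column space of $R$. By Lemma \ref{lem:ds}, Gaussian tail bounds and a union bound, the following hold with the stated probability for all rows $i$ and all sets $F$ of at most $2k$ rows:
\begin{gather*}
\|W_F\|^2\lesssim(k+p_2)\log p,\qquad
\bigl|\|W_i\|^2-p_2\bigr|\lesssim\sqrt{p_2}\log p,\qquad
|\langle W_i,R_i\rangle|\lesssim\|R_i\|\sqrt{\log p},\\
\|W^\T W-p_1I\|+\|V^\T W\|^2\lesssim\Delta:=(\sqrt{p_1p_2}+p_2)\log p.
\end{gather*}

For the first bound, let $F$ be the set of rows kept by $\mathcal H_k$. If a nonzero row $i$ of $S$ is discarded, then some row $i'$ with $S_{i'}=0$ is kept. Hence $\|S_i+W_i\|^2\le\|W_{i'}\|^2$, which gives $\|S_i\|^2\lesssim\sqrt{p_2}\log p$. There are at most $k$ such rows. Moreover, $\mathcal S_r(S_F+W_F)-S_F$ has rank at most $2r$ and operator norm at most $2\|W_F\|$. Adding the two contributions proves the first bound.

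For the second bound, write $\mathcal S_r(Y)=YP$, where $P$ projects onto the top $r$ eigenvectors of $Y^\T Y$. We have
\[
Y^\T Y-p_1I=(V^\T Y)^\T(V^\T Y)+E,\qquad E=W^\T W-p_1I-W^\T VV^\T W,
\]
and $\|E\|\lesssim\Delta$. The first term on the right has rank at most $r$. By Weyl's inequality, every unit vector $w$ with $Pw=0$ therefore satisfies $\|V^\T Yw\|^2\le2\|E\|$. It follows that $\|Sw\|\le\|V^\T Yw\|+\|V^\T W\|\lesssim\sqrt\Delta$, and so $\|S-SP\|_F^2\lesssim r\Delta$.

Now let $F$ be the union of the row supports of $\mathcal H_k(YP)$ and $S$. Since $\mathcal H_k(YP)$ is a best approximation of $(YP)_F$ with $k$ nonzero rows,
\[
\|\mathcal H_k(YP)-SP\|_F\le2\|W_FP\|_F\le2\sqrt r\,\|W_F\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition on the first $j-1$ batches. Write $X^\star-X_{j-1}=\rho R$ with $\rho\ge0$, $R\in\X_{2k,2r}$ and $\|R\|_F=1$. Put $g=\A_j(R)$ and $e=y_j-\A_j(X_{j-1})=\rho g+\sigma z$. The components of the measurement matrices orthogonal to $R$ are independent of $(g,e)$. Adding and subtracting an independent $g_0\sim\N(0,1)$ in the direction $R$ gives
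\[
\frac1m\A_j^*(e)=\lambda R+\frac{\|e\|}mW,\qquad\lambda=\frac{\langle e,g\rangle-\|e\|g_0}m,
\]
where $W$ is standard Gaussian. With probability $1-O(p^{-2})$ we have $\|e\|\lesssim(\rho+\sigma)\sqrt m$ and $|\lambda-\rho|\lesssim(\rho+\sigma)\sqrt{\log p/m}$. The map $\mathcal D$ commutes with positive scaling, so Lemma \ref{lem:denoise} yields
\[
\|\widehat R_j-\rho R\|_F\lesssim(\rho+\sigma)\sqrt{n_\star\log p/m}.
\]
Each of $\mathcal H_k$ and $\mathcal S_r$ is a best approximation from a set containing $X^\star$, so each at most doubles the distance to $X^\star$. For large $C$ we obtain $\|X_j-X^\star\|_F\le\frac12\rho+O(\sigma\sqrt{n_\star\log p/m})$. Iterating and taking a union bound over $j$ completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

Let $U$ be a random array with $\|U\|_F\le1$, and let $\theta\in(0,1)$. We denote by $\mathsf{Reg}(U,\theta,m)$ the problem of testing, from $m$ Gaussian measurements $(\A,y)$, between
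\[
\text{null: }\ y=z,\qquad\qquad\text{planted: }\ y=\sqrt\theta\,\A(U)+\sqrt{1-\theta\|U\|_F^2}\;z .
\]
Lemmas \ref{lem:lift} and \ref{lem:sample} reduce $\mathsf{BPC}$ to this problem. Lemma \ref{lem:cascade} reduces this problem to noise-free recovery.

\begin{lem}[From graphs to tensors]\label{lem:lift}
Fix $d\ge2$. Let $k_0\to\infty$, let $\ell$ be an integer with $\log k_0\le\ell\le k_0$, and put
\[
M=(\ell k_0)^2,\qquad N=M^{4d+2},\qquad\kappa=\sqrt N/\ell,\qquad\mu=\ell^{-2d-2}.
\]
There is a polynomial-time map from $\mathsf{BPC}(M,N,k_0,\kappa)$ to a pair of tensors of orders $d$ and $2d$ with the following properties. Under the null the pair is standard Gaussian. If the planted rows have indicator $x$, the pair is within $o(1)$ of $(\mu x^{\otimes d},\mu x^{\otimes2d})$ plus standard Gaussian noise.
\end{lem}

\begin{proof}
Let $s$ be the indicator of the planted columns. Apply Lemma \ref{lem:gauss} with $3d$ copies and $\nu=1/(\ell\sqrt{3d})$. The error is $k_0\kappa e^{-\ell^2/32}=o(1)$. For $q=d$ and $q=2d$ we use disjoint groups of copies $Y^{(1)},\dots,Y^{(q)}$, so the two outputs are independent given $(x,s)$.

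Let $H$ be the $M^{q-1}\times N$ matrix whose column $H_l$ is the tensor product of the $l$th columns of $Y^{(1)},\dots,Y^{(q-1)}$. Put $G=H/(2\sqrt N)$ if $\|H\|^2\le2N$, and $G=0$ otherwise. With a fresh standard Gaussian matrix $W'$, form
\[
Z=G\,(Y^{(q)})^\T+(I-GG^\T)^{1/2}W'.
\]
Given $H$, the matrix $Z$ is standard Gaussian under the null. In the planted case it equals $\nu Gsx^\T$ plus standard Gaussian noise.

Consider the planted case. For $s_l=0$ we have $\E H_lH_l^\T=I$ and $\E\|H_l\|^4\le(3M^2)^{q-1}$. For $s_l=1$ we have $\E\|H_l\|^2\le(2M)^{q-1}$. The columns are independent, so
\[
\E\Bigl\|\sum_{s_l=0}(H_lH_l^\T-I)\Bigr\|_F^2\le N(3M^2)^{2d}=o(N^2),\qquad
\E\sum_{s_l=1}\|H_l\|^2\le\sqrt N(2M)^{2d}=o(N).
\]
Hence $\|H\|^2\le2N$ with probability $1-o(1)$. Next, $\E Hs=\kappa\nu^{q-1}x^{\otimes(q-1)}$, and
\[
\E\Bigl\|\frac{\nu(Hs-\E Hs)x^\T}{2\sqrt N}\Bigr\|_F^2\le\frac{k_0\kappa(2M)^{q-1}}{N}\le\frac{(2M)^{2d}}{\sqrt N}=o(1).
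\]
By \eqref{eq:shift}, $Z$ is within $o(1)$ of $\frac{\nu^q}{2\ell}x^{\otimes q}$ plus standard Gaussian noise. For large $\ell$ this coefficient is at least $\mu$. Replacing $Z$ by $cZ+\sqrt{1-c^2}\,W''$, with fresh noise $W''$ and a suitable $c\le1$, makes it equal to $\mu$.
\end{proof}

Given $y$, the design of a regression problem has a shifted mean and a \emph{reduced} variance in the direction of the target. The next lemma produces both effects without knowing that direction.

\begin{lem}[From tensors to regression]\label{lem:sample}
Let $0<\mu\le1$, $K\le\sqrt D$, $0<\theta\le\mu K/(32\sqrt D)$ and $m\le\mu K$, with $m\to\infty$. There is a polynomial-time map from $(h,T)\in\R^D\times\R^{D\times D}$ to $(A,y)\in\R^{m\times D}\times\R^m$ with the following properties. A standard Gaussian input gives a standard Gaussian output. Suppose instead that the input is $(\mu x,\mu xx^\T)$ plus standard Gaussian noise, where $x\in\{0,1\}^D$ has $K$ ones. Then the output is within $3\theta+o(1)$ of the law $\mathsf P$ under which $A$ is standard Gaussian and
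\[
y=\gamma Ax+\sqrt{1-\theta}\,z,\qquad\gamma=\sqrt{\theta/K}.
\]
\end{lem}

\begin{proof}
Relabel the $D$ coordinates by a uniformly random permutation, which is undone at the end. Put
\[
\bar K_j=\frac{(K-1)(j-1)}{D-1},\qquad\bar V_j=1-\gamma^2\bar K_j.
\]
Draw $y\sim\N(0,I_m)$. For $j=1,\dots,D$, generate the column $a_j$ of $A$ as follows. Form
\[
B_j=\frac\gamma{\mu\bar V_j}\,[\,y,\,-\gamma a_1,\dots,-\gamma a_{j-1}\,],\qquad
w_j=(h_j,T_{j1},\dots,T_{j,j-1})^\T.
\]
If $\|B_j\|^2>\frac34$, declare a failure and replace $B_j$ by zero. With a fresh $\zeta_j\sim\N(0,I_m)$, set
\[
a_j=B_jw_j+(I-B_jB_j^\T)^{1/2}\zeta_j .
\]
The noise in $w_j$ is independent of everything generated earlier. For a standard Gaussian input, $a_j$ is therefore $\N(0,I)$ given the past, which proves the first claim.

In the planted case $w_j$ has mean $\mu x_j(1,x_1,\dots,x_{j-1})^\T$. Put $R_j=y-\gamma\sum_{i<j}x_ia_i$. If there is no failure at step $j$, then given the past
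\begin{equation}\label{eq:Q}
a_j\sim\N\bigl(\gamma x_jR_j/\bar V_j,\ I\bigr).
\end{equation}
For a fixed permutation, let $\mathsf Q$ be the law obtained by using \eqref{eq:Q} at every step.

Under $\mathsf P$ we also have $y\sim\N(0,I)$. The vector $R_j=\gamma\sum_{i\ge j}x_ia_i+\sqrt{1-\theta}\,z$ is independent of $a_1,\dots,a_{j-1}$. Its entries have variance $V_j=1-\gamma^2K_j$, where $K_j=\sum_{i<j}x_i$. Thus, under $\mathsf P$ and given the past,
\[
a_j\sim\N\bigl(\gamma x_jR_j/V_j,\ (1-\gamma^2x_j/V_j)I\bigr).
\]
The two conditional laws agree when $x_j=0$. We have $V_j,\bar V_j\ge\frac12$, and $-\eta-\log(1-\eta)\le\eta^2$ for $0\le\eta\le\frac12$. The chain rule for the Kullback--Leibler divergence gives
\[
\mathsf{KL}(\mathsf P\|\mathsf Q)\le\sum_{x_j=1}\Bigl[\frac m2\,\frac{\gamma^4}{V_j^2}+\frac{m\gamma^2}2\,\frac{(V_j-\bar V_j)^2}{V_j\bar V_j^2}\Bigr]
\le\sum_{x_j=1}\bigl[2m\gamma^4+4m\gamma^6(K_j-\bar K_j)^2\bigr].
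\]
Over the random permutation and given $x_j=1$, the count $K_j$ is hypergeometric with mean $\bar K_j$ and variance at most $K/4$. The average divergence is therefore at most $(2m\theta^2+m\theta^3)/K\le3\theta^2$. By Pinsker's inequality, the average distance between $\mathsf P$ and $\mathsf Q$ is at most $\frac32\theta$.

Finally, if $\|y\|\le2\sqrt m$ and $\|A\|\le3\sqrt D$, then for all $j$
\[
\|B_j\|^2\le\frac{4\theta}{\mu^2K}\Bigl(4m+\frac{9\theta D}K\Bigr)\le\frac12+\frac{36}{1024}<\frac34 .
\]
By Lemma \ref{lem:ds} this event has $\mathsf P$-probability $1-o(1)$. The algorithm can be coupled with $\mathsf Q$ until its first failure. Its distance from $\mathsf P$ is thus at most $2d_{\mathsf{TV}}(\mathsf P,\mathsf Q)+o(1)$. Averaging over the permutation finishes the proof.
\end{proof}

\begin{lem}[Removing the noise]\label{lem:cascade}
Let $n\to\infty$. Let $U$ be an efficiently samplable random array with $c\le\|U\|_F^2\le1$, and suppose that
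\begin{equation}\label{eq:depth}
e^{-c\theta L/2}\le2^{-b}n^{-2}.
\end{equation}
Let $\mathbb C$ be the set of arrays obtained by stacking, along the first mode, $L$ multiples of possible values of $U$, and padding with zeros to a fixed size. Suppose that a polynomial-time estimator, given $n$ measurements, does one of the following:
\begin{itemize}
\item it recovers $\mathbb C$ in model (a) or in model (b); or
\item it recovers, from exact measurements, all $X+E$ with $X\in\mathbb C$, $\|E\|_F\le2^{-b}$, and $E$ supported on a fixed set $\Omega$ of at least $16n$ entries.
\end{itemize}
Then, for large $n$, a polynomial-time test has advantage at least $1/(3L)$ for $\mathsf{Reg}(U,\theta,2n)$.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_L$ be independent copies of $U$, with $U_j$ placed in the $j$th block. Define
\[
\sigma_0=1,\qquad\sigma_j^2=\sigma_{j-1}^2\bigl(1-\theta\|U_j\|_F^2\bigr),\qquad
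X^{(j)}=\sum_{i\le j}\sqrt\theta\,\sigma_{i-1}U_i .
\]
The blocks are disjoint, so $\|X^{(j)}\|_F^2=1-\sigma_j^2$. By \eqref{eq:depth} we have $\sigma_L\le2^{-b}n^{-2}$. Let $\mathsf H_j$ be the law of $(\A,\A(X^{(j)})+\sigma_jz)$ with $2n$ measurements. Under $\mathsf H_0$ the response is independent of $\A$.

\emph{Step 1: preparing the estimator's input.} Consider $\mathsf H_L$ and write $X=X^{(L)}$. We convert the first $n$ measurements into a valid input, up to distance $o(1)$.

In model (a) we round them. The density of $\langle A_t,X\rangle$ is unimodal and bounded by one, so its sum over any translate of the grid $2^{-b}\mathbb Z$ is at most $2^b+1$. The probability that $\langle A_t,X\rangle$ lies within $\sigma_L|z_t|$ of the grid is therefore at most $2^{b+2}\sigma_L$. With probability at least $1-4/n$, the rounded data equal $[\A(X)]_b$.

In model (b) we add fresh noise of variance $\sigma^2$. By \eqref{eq:shift}, the term $\sigma_Lz$ changes the law by at most $\sigma_L\sqrt n/\sigma=o(1)$.

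In the exact case we add $\A(E)$, where $E$ has iid $\N(0,\tau^2/|\Omega|)$ entries on $\Omega$ and $\tau=2^{-b}/n$. By Lemma \ref{lem:ds}, with probability $1-o(1)$ we have $\|E\|_F\le2\tau$ and the covariance of $\A(E)$ given $\A$ is at least $\frac14\tau^2I$. The term $\sigma_Lz$ then changes the law by at most $\sigma_L\sqrt n/\tau=o(1)$.

All three comparisons hold conditionally on $X$. In each case the estimator thus returns $\widehat X$ with $\|\widehat X-X\|_F\le\frac12+o(1)$, with probability at least $\frac12-o(1)$.

\emph{Step 2: testing $\mathsf H_L$ against $\mathsf H_0$.} Compute $\widehat X$ as in Step 1, taking $\widehat X=0$ if the estimator exceeds its time bound. Let the test $\psi$ accept if the mean of $(y_t-\langle A_t,\widehat X\rangle)^2$ over the other $n$ measurements is at most $\frac12$. Given $X$ and $\widehat X$, these residuals are iid centered Gaussians. Their variance is $1+\|\widehat X\|_F^2$ under $\mathsf H_0$ and $\|\widehat X-X\|_F^2+\sigma_L^2$ under $\mathsf H_L$. If $\pi_j$ is the acceptance probability of $\psi$ under $\mathsf H_j$, then $\pi_L-\pi_0\ge\frac12-o(1)\ge\frac13$.

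\emph{Step 3: the hybrid argument.} Let $(\A',y')$ be an instance of $\mathsf{Reg}(U,\theta,2n)$. Choose $j$ uniformly from $\{1,\dots,L\}$. Build $\A$ from $\A'$ on block $j$ and fresh Gaussian entries elsewhere. Sample $U_1,\dots,U_{j-1}$ and run $\psi$ on
\[
\bigl(\A,\ \A(X^{(j-1)})+\sigma_{j-1}y'\bigr).
\]
This pair has law exactly $\mathsf H_{j-1}$ under the null and exactly $\mathsf H_j$ in the planted case. The advantage is $\frac1L\sum_j(\pi_j-\pi_{j-1})\ge1/(3L)$.
\end{proof}

The three lemmas combine into one statement, which we then specialize.

\begin{prop}\label{prop:main}
Assume Conjecture \ref{conj:bpc}. Fix positive integers $a_1,\dots,a_q$ with sum $d\ge2$, and let $k_0,\ell,M$ be as in Lemma \ref{lem:lift}. Put $K=k_0^d$ and $L=b\ell^{3d+5}$. Let
\[
U=K^{-1/2}\,u_1\otimes\dots\otimes u_q,
\]
where the $u_i\in\{0,1\}^{M^{a_i}}$ are independent and uniform among vectors with $k_0^{a_i}$ ones. If
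\[
1\le n\le K/(b^2\ell^{8d+14})
\]
and the padded size is polynomial in $k_0$, then no polynomial-time estimator performs either task of Lemma \ref{lem:cascade}. For the second task we require $|\Omega|\ge K$.
\end{prop}

\begin{proof}
Suppose that such an estimator exists. Extra measurements can be ignored, so we may increase $n$ to $\lfloor K/(2b^2\ell^{8d+13})\rfloor$, which tends to infinity. Put $\theta=\ell^{-3d-3}$. Then $\theta L=b\ell^2$ and $\log n\le d\ell$, so \eqref{eq:depth} holds with $c=1$. Lemma \ref{lem:cascade} gives a test $\varphi$ with advantage at least $1/(3L)$ for $\mathsf{Reg}(U,\theta,2n)$.

Apply Lemma \ref{lem:lift} to an instance of $\mathsf{BPC}(M,N,k_0,\kappa)$, and flatten the output to a vector and a matrix of dimension $D=M^d$. The planted vector $x^{\otimes d}$ is binary with $K$ ones, and $K/\sqrt D=\ell^{-d}$. Put $Q=\ell L^2$ and $m=2nQ$. Then $m\le\mu K$, and $\theta\le\mu K/(32\sqrt D)$ once $\ell\ge32$. Lemma \ref{lem:sample} therefore produces, up to distance $o(1)$, a set of $m$ measurements that are either null or planted with the target $K^{-1/2}x^{\otimes a_1}\otimes\dots\otimes x^{\otimes a_q}$.

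Split these measurements into $Q$ batches of size $2n$. In each batch, permute the indices of each of the $q$ modes uniformly and independently. Whatever $x$ is, the batches are now independent instances of $\mathsf{Reg}(U,\theta,2n)$, all null or all planted.

Run $\varphi$ on these batches and on $Q$ simulated null instances. Accept if the first acceptance frequency exceeds the second by at least $1/(6L)$. By Chebyshev's inequality, each error probability is at most $18L^2/Q+o(1)=o(1)$. Since $k_0/\sqrt M=\kappa/\sqrt N=1/\ell\to0$, this contradicts Conjecture \ref{conj:bpc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $k_0=\lfloor p^{\varepsilon/8}\rfloor$, $\ell=\lceil\log k_0\rceil$, $k_1=k\wedge\sqrt{p_1}$ and $k_2=\sqrt{p_2}$. Both $k_1$ and $k_2$ are at least $k_0^4$. Let $a_i$ be the largest integer with $k_0^{a_i+1}\le k_i$. Then $3\le a_i\le16/\varepsilon$ for large $p$, and we pass to a subsequence on which $a_1$ and $a_2$ are constant.

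We have $L=b\ell^{3d+5}\le k_0^{1/2+o(1)}$. For large $p$ it follows that
\[
LM^{a_1}\le k_0^{2a_1+2}\le p_1,\qquad M^{a_2}\le k_0^{2a_2+2}\le p_2,\qquad Lk_0^{a_1}\le k/2.
\]
Also $L\le r$ if $C=96/\varepsilon+5$. After padding, the set $\mathbb C$ is therefore contained in $\X_{k,r}$, and its members have at most $k/2$ nonzero rows. By the maximality of the $a_i$ we have $K\ge k_1k_2/k_0^4\ge p^{-\varepsilon/2}k_1k_2$. Hence
\[
n\le p^{-\varepsilon/2}K\le K/(b^2\ell^{8d+14}).
\]
Proposition \ref{prop:main} now gives the claim in models (a) and (b). For model (c), let $\Omega$ consist of $\lfloor k/2\rfloor$ full rows. Then $|\Omega|\ge K$, and every $X+E$ has at most $k$ nonzero rows.
\end{proof}

\subsection{Proofs of the extensions}

\begin{proof}[Proof of Corollaries \ref{cor:double}--\ref{cor:tpca}]
Take $\ell=\lceil\log p\rceil$ throughout.

For Corollary \ref{cor:double}, use Proposition \ref{prop:main} with $a_1=a_2=1$, $L=b\ell^{11}$ and $k_0=\lfloor k/(b\ell^{12})\rfloor$. The condition $n\ge1$ forces $b\le\sqrt k$, so $k_0$ is at least a fixed power of $p$. For large $p$ we have $Lk_0\le k$, $LM\le p$ and $n\le k_0^2/(b^2\ell^{30})$, as required.

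For Corollary \ref{cor:tensor}, use $a_1=\dots=a_d=1$ and $k_0=\lfloor\sqrt{p/L}/\ell\rfloor$. Then $LM\le p$, and $K/(b^2\ell^{8d+14})\ge p^{d/2}/(b\log p)^C$ for a suitable $C$.

For Corollary \ref{cor:tpca}, take the order-$d$ output of Lemma \ref{lem:lift} with $k_0=\lfloor\sqrt p/\ell\rfloor$. Pad it with noise to dimension $p$, and apply the same Haar orthogonal matrix in every mode. The spike becomes uniform and has norm $\mu k_0^{d/2}\ge\lambda$. Mixing with fresh noise lowers this norm to $\lambda$.
\end{proof}

In Theorem \ref{thm:factors} no tensor of order four is available, so we cannot create the reduced variance as in Lemma \ref{lem:sample}. We show instead that a test which notices its absence must point to the support of the target.

\begin{proof}[Proof of Theorem \ref{thm:factors}]
Suppose that an estimator exists. We may take $n=\lfloor rk^{2-\varepsilon}\rfloor$. Put
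\begin{gather*}
L=r,\qquad\theta=k^{\varepsilon/4}/r,\qquad m=2n,\qquad\nu=1/\log k,\qquad Q=L^7,\\
N=\lceil(Qk^2)^{1/\alpha}\rceil,\qquad\kappa=\lfloor N^\alpha\rfloor,\qquad M=\lfloor kN/(2\kappa)\rfloor .
\end{gather*}
Choose $C$ so that $LM\le k^C$. Since $r\ge k^2$, we have
\begin{equation}\label{eq:small}
m\theta=o(\nu^2k^2),\qquad4m\theta^2\le8k^{-\varepsilon/2}.
\end{equation}
Let $u,v\in\{0,1\}^M$ have iid Bernoulli$(\kappa/N)$ entries, conditioned on each having between $k/4$ and $k$ ones. The conditioning event has probability $1-e^{-\Omega(k)}$. Put $U=uv^\T/k$. Condition \eqref{eq:depth} holds with $c=\frac1{16}$, and $\mathbb C\subset\mathbb F_{k,r}$. Lemma \ref{lem:cascade} gives a test $\varphi$ with advantage at least $1/(3L)$ for $\mathsf{Reg}(U,\theta,m)$.

\emph{Step 1: many small instances.} In the graph on $N$ vertices, take $Q$ pairs of vertex sets of size $M$, all disjoint. They use $2QM\le N/k$ vertices. Apply Lemma \ref{lem:gauss} with two copies to the edges between the sets of each pair. By Lemma \ref{lem:df}, up to distance $o(1)$ we obtain $Q$ independent pairs $(Y,Y')$ of $M\times M$ matrices. Under the null they are standard Gaussian. In the planted case, $Y$ and $Y'$ equal $\nu kU$ plus independent noise, with a fresh $U$ for each pair.

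We construct two tests on a single pair and show that one of them has advantage at least $L^{-3}$. This suffices. We run both tests on all $Q$ pairs and on simulated null pairs, and accept if either frequency exceeds its null counterpart by $L^{-3}/2$. By Chebyshev's inequality, this detects the clique with vanishing error.

\emph{Step 2: the first test.} View $U$ and $Y$ as vectors, and the design as an $m\times M^2$ matrix $A$. In the planted case of $\mathsf{Reg}(U,\theta,m)$, given $y$ and $U$, the rows of $A$ are independent with laws $\N(\sqrt\theta\,y_tU,\,I-\theta UU^\T)$. We may therefore write
\[
A=(B+Z)/\sqrt2,\qquad B=\sqrt{2\theta}\,yU^\T+W,
\]
where $W$ is standard Gaussian and $Z$ has independent $\N(0,I-2\theta UU^\T)$ rows.

The pair $(y,B)$ can be generated from $Y$. Draw $y\sim\N(0,I_m)$, put $\beta=\sqrt{2\theta}/(\nu k)$, and set
\[
B=\beta yY^\T+(I-\beta^2yy^\T)^{1/2}W'.
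\]
By \eqref{eq:small} we have $\beta\|y\|\le\frac12$ except with probability $e^{-\Omega(m)}$. In the exceptional case we use $\beta=0$, which changes the probabilities below by $o(L^{-3})$. Under the null, $(y,B)$ is standard Gaussian.

Let $f(Z)\in[0,1]$ be the probability that $\varphi$ accepts $((B+Z)/\sqrt2,\,y)$. The first test runs $\varphi$ on this input with a standard Gaussian $Z$. Let $\Lambda$ be the density of the correct law of $Z$ with respect to the standard Gaussian law, and take norms and inner products in the Gaussian $L^2$ space. The advantage of $\varphi$ equals that of the first test plus $\E\langle f,\Lambda-1\rangle$, where the expectation is over planted $(U,y,B)$. Hence either the first test has advantage at least $L^{-3}$, or
\begin{equation}\label{eq:sensitive}
\E\langle f,\Lambda-1\rangle\ge1/(6L).
\end{equation}

\emph{Step 3: the second test.} Assume \eqref{eq:sensitive} and put $t=2\theta\|U\|_F^2$. The density of $\N(0,1-t)$ relative to $\N(0,1)$ has only even Hermite coefficients, and the squared coefficient of degree $2j$ is $\binom{2j}j(t^2/4)^j$. These numbers have generating function $(1-t^2\xi)^{-1/2}$. The part of $\Lambda$ of degree $2j$ therefore has squared norm
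\[
\binom{m/2+j-1}{j}t^{2j}\le(mt^2)^j\le(8k^{-\varepsilon/2})^j .
\]
Thus $\|\Lambda-1\|\le1$ for large $k$. Moreover, for a constant $j_0=j_0(\rho,\varepsilon)$, the part of $\Lambda$ of degree above $j_0$ has norm at most $1/(12L)$.

Let $\mathbf f$ be the vector of Hermite coefficients of $f$ of degrees $1$ to $j_0$, so that $\|\mathbf f\|\le1$. Let $\mathbf f_U$ be its restriction to the Hermite polynomials that involve only columns of $Z$ in the support of $U$. The density $\Lambda$ depends only on those columns. By \eqref{eq:sensitive} and the Cauchy--Schwarz inequality, $\E\|\mathbf f_U\|\ge1/(12L)$.

The vector $\mathbf f$ has polynomial length. Each entry is the mean of a variable with second moment at most one, which we can sample by running $\varphi$. In polynomial time we can thus compute an estimate $\widehat{\mathbf f}$ in the unit ball with $\E\|\widehat{\mathbf f}-\mathbf f\|^2\le(100L)^{-2}$. Select a Hermite polynomial with probability equal to its squared estimated coefficient, assigning any remaining probability arbitrarily. Let $e$ be any column that it involves. In the planted case, $e$ lies in the support of $U$ with probability at least
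\[
\E\|\widehat{\mathbf f}_U\|^2\ge\Bigl(\frac1{12L}-\frac1{100L}\Bigr)^2\ge\frac1{200L^2}.
\]
The second test accepts if $Y'_e>0$. The noise in $Y'$ is independent of $e$. The acceptance probability is therefore $\frac12$ under the null and at least $\frac12+\nu/(600L^2)$ in the planted case. For large $k$ this advantage exceeds $L^{-3}$, which completes the proof.
\end{proof}

\end{document}
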